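\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\lsw}{\lambda_{LSW}}
\newcommand{\calM}{\mathcal{M}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{definition}[prop]{Definition}

\begin{document}
\title{Classification of the self-similar solutions\\ for the LSW model with encounters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all self-similar profiles of the LSW model with encounters, for every value of the volume fraction $\eps$. There is no profile if $\eps\geq1/2$. If $0<\eps<1/2$, exactly one profile decays exponentially. All other profiles behave like $\alpha z^{-(2-\eps)/(1-\eps)}$ for large $z$, and each amplitude $\alpha>0$ occurs exactly once. This proves two conjectures of Herrmann, Niethammer and Vel\'azquez, who constructed a locally unique exponentially decaying profile for small $\eps$. The proof combines a monotonicity property of the linearized equation with a continuation argument in the number of particles.
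\end{abstract}

\noindent keywords: \emph{coarsening with encounters}, \emph{self-similar solutions}, \emph{uniqueness}, \emph{fat tails}

%---------------------------------------------------------------------
\section{Introduction}
%---------------------------------------------------------------------

In the theory of Ostwald ripening due to Lifshitz and Slyozov \cite{LS} and Wagner \cite{W}, a particle of volume $v$ grows at the rate $\theta(t)v^{1/3}-1$, and the mean field $\theta$ keeps the total volume fixed. The resulting transport equation has a continuum of compactly supported self-similar solutions. Which of them is approached, if any, is decided by fine details of the initial data \cite{NP}.

Lifshitz and Slyozov argued that one profile is selected once particles are allowed to merge. They described these encounters by a coagulation term with additive kernel; see \cite{Lau} for the initial value problem. If $\eps>0$ is the volume fraction and $z=v/t$, a self-similar solution with number density $\eps t^{-2}\Phi(z)$ and mean field $\lambda t^{-1/3}$ has to satisfy (see \cite{HNV})
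\begin{equation}\label{Eq.Phi}
-z\Phi'-2\Phi+\big((\lambda z^{1/3}-1)\Phi\big)'
=\eps\Big(\frac z2\int_0^z\Phi(y)\Phi(z-y)\,dy-\Phi(z)\int_0^\infty(z+y)\Phi(y)\,dy\Big)
\end{equation}
together with
\begin{equation}\label{Eq.Constr}
\Phi\geq0,\qquad\int_0^\infty z\Phi\,dz=1,\qquad
\lambda=\frac{\int_0^\infty\Phi\,dz}{\int_0^\infty z^{1/3}\Phi\,dz}.
\end{equation}
For $\eps=0$, the smooth solution $\Phi_{LSW}$ has the mean field $\lsw=3\cdot2^{-2/3}$.

The closest earlier result is due to Herrmann, Niethammer and Vel\'azquez \cite{HNV}. For each sufficiently small $\lsw-\lambda>0$ they find a small $\eps$ and an exponentially decaying solution near $\Phi_{LSW}$, and they show that it is isolated. They conjecture that there is no other exponentially decaying solution, and that there are algebraically decaying ones. Herrmann, Lauren\c{c}ot and Niethammer \cite{HLN} constructed algebraically decaying profiles, under a smallness condition, for a simplified model with linear drift and constant kernel. They also mention the description of all solutions to \eqref{Eq.Phi} as an open problem. Without the drift, the equation can be solved by the Laplace transform: the profiles decay exponentially for $\eps=1/2$ and algebraically for $\eps<1/2$, see Menon and Pego \cite{MP}. For coagulation kernels close to a constant, uniqueness of profiles is known by perturbation arguments \cite{NV,Thr}.

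In this paper we find all solutions to \eqref{Eq.Phi}--\eqref{Eq.Constr}, with no smallness assumption on $\eps$ and no assumption on the decay. Solutions exist precisely for $\eps<1/2$. For each such $\eps$ they form a single curve, parametrized by the amplitude of an algebraic tail, and the end point of this curve is the only exponentially decaying solution. In particular, both conjectures of \cite{HNV} hold on the whole range $0<\eps<1/2$. We also show that all profiles obey the same law for the mean field as $\eps\to0$. The dynamical stability of the profiles is not treated here.

Some of our tools come from earlier work. The convolution over half of the interval and the use of logarithmic derivatives are taken from \cite{HLN}, where a continuation method is also suggested for the simplified model. Integrated densities are a standard device for the LSW model \cite{NP,Con}, and our use of the Laplace transform follows \cite{MP}. The scheme of deriving uniqueness from nondegeneracy and continuation is known from ground state problems, see for instance \cite{FL}. The main new ingredients are Propositions \ref{Prop.Lin} and \ref{Prop.Kernel} below.

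%---------------------------------------------------------------------
\section{Statement of the continuation problem}
%---------------------------------------------------------------------

\begin{definition}
A \emph{profile} is a function $\Phi$ with $(1+z)\Phi\in L^1(0,\infty)$ that satisfies \eqref{Eq.Constr} and solves \eqref{Eq.Phi} in the sense of distributions on $(0,\infty)$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{Thm.Main}
There is no profile for $\eps\geq1/2$. For $0<\eps<1/2$ the following assertions hold.
\begin{enumerate}
\item Every profile is continuous and positive, and the limit
\[
\alpha=\lim_{z\to\infty}z^{(2-\eps)/(1-\eps)}\,\Phi(z)
\]
exists and is finite. For each $\alpha\geq0$ there is exactly one profile $\Phi_\alpha$ with this limit.
\item We have $\Phi_0(z)\leq C\exp(-cz)$ for some $c,C>0$. Thus $\Phi_0$ is the only exponentially decaying profile, and even the only one with finite second moment.
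\item The mean field $\lambda$ and the number $\int_0^\infty\Phi_\alpha\,dz$ are strictly decreasing in $\alpha$. For each $z>0$, the integral $\int_z^\infty(y-z)\Phi_\alpha(y)\,dy$ is strictly increasing in $\alpha$.
\end{enumerate}
\end{theorem}

The solutions found in \cite{HNV} are therefore the profiles $\Phi_0$. The following law was derived formally in \cite{LS} and agrees with the estimates for these solutions in \cite{HNV}. It turns out to hold for all profiles.

\begin{theorem}\label{Thm.MeanField}
As $\eps\to0$ we have, uniformly in $\alpha\geq0$,
\[
\lsw-\lambda=\big(1+o(1)\big)\frac{3\pi^2}{2^{2/3}(\log\eps)^2}.
\]
\end{theorem}

\subsubsection*{Derivation of an initial value problem}

We write $(u*w)(z)=\int_0^zu(y)w(z-y)\,dy$, and integrals without limits extend over $(0,\infty)$. Set
\[
f=\eps\Phi,\qquad F(z)=\int_z^\infty f\,dy,\qquad N=F(0),\qquad Q=(zf)*F,\qquad a=1-\eps,
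\]
and
\[
x=x(z)=\lambda z^{1/3},\qquad V=1+z-x,\qquad q=V-zV'=1-\tfrac23x.
\]
A prime always denotes the derivative with respect to the argument, so $x'=x/(3z)$. The constraints \eqref{Eq.Constr} become $\int F=\int zf=\eps$ and $\int xf=N$. Since
\begin{equation}\label{Eq.Qprime}
Q'=Nzf-(zf)*f,
\end{equation}
equation \eqref{Eq.Phi} reads $(Vf)'=Q'-af$. Hence $Vf-aF-Q$ is constant. It is also integrable, and we arrive at
\begin{equation}\label{Eq.IVP}
Vf=aF+Q,\qquad f=-F',\qquad F(0)=N.
\end{equation}

Let $\eps<1/2$, $N>0$ and $0\leq\lambda<\lsw$; the last condition means that $V>0$ on $[0,\infty)$. Then \eqref{Eq.IVP} is a Volterra equation for $f$. Its solution is unique and depends continuously on $(\lambda,N)$. As long as $F\geq0$ we have $f>0$, and the solution can be continued by Gronwall's lemma. If $F>0$ everywhere and $m=\int F<\infty$, integration of \eqref{Eq.IVP} gives
\begin{equation}\label{Eq.Mass}
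\int xf-N=m(\eps-m).
\end{equation}
Together with Lemma \ref{Lem.Basic} below, this shows that profiles correspond to those pairs $(\lambda,N)$ for which $F>0$ and $m=\eps$. We then call $F$, or $(\lambda,N)$, a profile as well.

The linearization of $VF'+aF+Q$ at a profile is
\begin{equation}\label{Eq.L}
Lw=Vw'+aw+(zf)*w-(zw')*F=Vw'+(a-Nz)w+F*w+z\,(f*w).
\end{equation}
Along a curve $N\mapsto\lambda(N)$ of profiles, the function $w=\frac{d}{dN}F$ solves
\begin{equation}\label{Eq.Lin}
Lw=-\ell\,xf,\qquad w(0)=1,
\end{equation}
with $\ell=\lambda'/\lambda$, and it satisfies $\int w=0$.

\subsubsection*{Main steps and outline of the proofs}

For $\eps<1/2$ we put
\[
p=1/a\in(1,2),\qquad\mu=p-1\in(0,1).
\]
In Section \ref{Sec.Aux} we show that $A=\lim_{z\to\infty}z^pF(z)$ exists for every profile, that $\alpha=A/(a\eps)$, and that $A=0$ implies exponential decay. The central step is the following nondegeneracy result, proved in Section \ref{Sec.Lin}.

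\begin{prop}\label{Prop.Lin}
Let $F$ be a profile and let $w$ solve \eqref{Eq.Lin}. Then $\int w$ is a strictly decreasing affine function of $\ell$, and its zero $\ell_*$ is positive. For $\ell=\ell_*$ the function
\[
\xi(z)=\frac1{zF(z)}\int_0^zw\,dy
\]
is strictly increasing with $\xi(0)=1/N$, and $\beta=\lim_{z\to\infty}z^pw(z)$ satisfies $\beta<0$ and $\beta\leq-\mu A/N$.
\end{prop}

The function $zF$ is the variation of $\int_0^zF$ under dilations that preserve the volume, so $\xi$ compares $w$ with this scaling mode. The equation for $\xi$ has a favorable sign for large $z$. To control the remaining sizes we introduce
\[
h=\frac fF,\qquad E(z)=\frac1{F(z)}\int_z^\infty xf\,dy,\qquad H=h\,\frac{3-2x}{3-2E},
\]
and prove the following a priori estimate in Section \ref{Sec.Kernel}.

\begin{prop}\label{Prop.Kernel}
Let $F$ be a profile, and let $z>0$ satisfy $E(z)<3/2$. Then
\begin{equation}\label{Eq.Kernel}
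f(s)-zf'(s)<H(z)\big(2F(s)+zf(s)\big)\qquad\text{for all }0<s<z.
\end{equation}
\end{prop}

In Section \ref{Sec.Cont} we show by shooting that there is exactly one profile for each small $N$. Proposition \ref{Prop.Lin} then allows us to connect every profile to this branch.

%---------------------------------------------------------------------
\section{Proofs}
%---------------------------------------------------------------------

The letters $c$ and $C$ stand for positive constants. Except in Section \ref{Sec.MeanField}, they may depend on $\eps$ and on the profile under consideration. We abbreviate
\[
\Lambda=\lambda^3,\qquad T(z)=\int_z^\infty yf\,dy,\qquad I(z)=\int_z^\infty x'F\,dy=(E-x)F,
\]
so that $x^3=\Lambda z$ and $x'=\Lambda/(3x^2)$.

\subsection{Auxiliary results}\label{Sec.Aux}

\subsubsection{Properties of profiles}

\begin{lemma}\label{Lem.Basic}
If a profile exists, then $\eps<1/2$. Moreover, $f$ is positive, continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$, and we have
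\begin{equation}\label{Eq.VF}
VF=I+F*T,
\end{equation}
\begin{equation}\label{Eq.Apriori}
N\leq\eps\Lambda,\qquad\lambda\leq\big(1-\tfrac4{81}\eps\big)\lsw,\qquad
\int z^{1+j}f<\infty\quad\text{for }0\leq j<\mu.
\end{equation}
\end{lemma}

\begin{proof}
Since $\int(1-x)f=0$, the function $\Psi(z)=\int_0^z(1-x)f\,dy=(x-1)F+I$ is nonnegative and does not vanish identically. Integrating \eqref{Eq.IVP} over $(0,z)$ gives $zF=\Psi+F*T$, which is \eqref{Eq.VF}.

Let $\widehat F(\sigma)$ be the Laplace transform of $F$ and $d=\eps-\widehat F$. Then $d>0$, $d'>0$, $d(0+)=0$ and $\widehat T=d/\sigma+d'$, so that
\begin{equation}\label{Eq.Laplace}
(1-\widehat F)\,d'=\widehat\Psi+\widehat F\,d/\sigma.
\end{equation}
Suppose $\eps\geq1/2$. For small $\sigma$ we obtain $(\frac12+d)d'\geq c+(\frac12-d)d/\sigma$. The positive function $g=d/(\frac12-d)^2$ therefore satisfies $(g/\sigma)'\geq c/\sigma$. This forces $g/\sigma\to-\infty$ as $\sigma\to0$, which is impossible.

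Hence $\eps<1/2$, and \eqref{Eq.Laplace} gives $\liminf_{\sigma\to0}\sigma d'/d\geq\eps/a=\mu$. It follows that $\int_{1/\sigma}^\infty F\leq Cd(\sigma)=O(\sigma^j)$ for each $j<\mu$, and this proves the moment bounds.

At a first zero of $F$ the right hand side of \eqref{Eq.VF} would be positive. So $F>0$, and \eqref{Eq.VF} yields $V(z)\geq\int_0^zT>0$. In particular $\Lambda<27/4$. Positivity and regularity of $f$ now follow from \eqref{Eq.IVP} and \eqref{Eq.Qprime}.

Jensen's inequality for $f/N$ gives $\eps/N\geq1/\Lambda$. Thus $T(y)\geq\eps-Ny\geq\eps(1-\frac{27}4y)$, and we conclude that $\frac32(1-\lambda/\lsw)=V(\frac12)\geq\frac2{27}\eps$.
\end{proof}

From now on we assume $0<\eps<1/2$.

\subsubsection{Properties of the function spaces}

For $k\geq0$ let $L^1_k$ be the space with norm $\|u\|_k=\int(1+z)^k|u|$. Let $X_k$ be the space of absolutely continuous functions with $\|w\|_{X_k}=\|w\|_k+\|w'\|_{k+1}<\infty$. Every profile $F$ belongs to $X_k$ for all $k<\mu$. We define
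\[
(u\circ w)(z)=\int_0^{z/2}u(y)w(z-y)\,dy,\qquad[u,w]=u\circ w-w\int u,
\]
and note that $u*w=u\circ w+w\circ u$.

\begin{lemma}\label{Lem.Spaces}
Let $k\geq0$ and $0\leq j\leq1$.
\begin{enumerate}
\item We have $\|u\circ w\|_k\leq2^k\|u\|_0\|w\|_k$. If $\|u\|_0<1$, then $w\mapsto w-u\circ w$ is invertible on $L^1_k$ by a Neumann series.
\item We have $\|[u,w]\|_{j+k}\leq C\|u\|_j\|w\|_{X_k}$.
\item Let $w$ be locally absolutely continuous on $[0,\infty)$, and $r=zw'+pw$. If $k<\mu$, then $\int_1^\infty z^k|w|\leq C\|r\|_k$. If $k>\mu$ and $r\in L^1_k$, then $z^pw$ has a limit at infinity, and $w\in X_k$ if this limit is zero.
\end{enumerate}
The estimates, including the one for the inverse, remain valid with the same constants if all functions other than $u$ are restricted to an interval $(0,Z)$.
\end{lemma}

\begin{proof}
With the equivalent weight $(K+z)^k$, $K\geq1$, the norm of $w\mapsto u\circ w$ is at most $\int|u(y)|\min\{2,1+y/K\}^k\,dy$. This tends to $\|u\|_0$ as $K\to\infty$, and the first assertion follows. For the second we use
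\[
|[u,w](z)|\leq\int_0^{z/2}|u(y)|\int_{z-y}^z|w'(s)|\,ds\,dy+|w(z)|\int_{z/2}^\infty|u(y)|\,dy
\]
and Fubini's theorem. The factor multiplying $|u(y)|$ is then bounded by
\[
Cy(1+y)^{j-1}\|w'\|_{k+1}+C(1+y)^j\|w\|_k.
\]
The third assertion follows from Fubini's theorem and $z^pw=\int_0^zy^\mu r\,dy$; this equals $-\int_z^\infty y^\mu r\,dy$ if the limit is zero. Finally, the values of $u\circ w$, $[u,w]$ and $\int_0^zy^\mu r$ at $z$ involve $w$ and $r$ only on $(0,z)$.
\end{proof}

\subsubsection{Properties of $L$}

\begin{lemma}\label{Lem.Iso}
For each profile and $0<k<\mu$, the map $w\mapsto(Lw,w(0))$ is an isomorphism from $X_k$ onto $L^1_k\times\mathbb R$.
\end{lemma}

\begin{proof}
The map is clearly bounded. Given $Lw$ and $w(0)$, Gronwall's lemma provides a unique solution on each bounded interval, so we only need a bound at infinity. Let $r=zw'+pw$ and $u=pF+zf$. Since $\int u=(p+1)\eps=p-a$, the first formula in \eqref{Eq.L} gives
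\begin{equation}\label{Eq.rLin}
r-F\circ r=Lw-\Big((1-x)w'+[u,w]+w\circ(zf)-(zw')\circ F\Big).
\end{equation}
Fix $j\in(k,\mu)$ with $j\leq k+\frac23$, and let $n(Z)$ be the $X_k$-norm of $w$ on $(0,Z)$. By Lemma \ref{Lem.Spaces}, the large bracket is bounded by $Cn(Z)$ in $L^1_j(0,Z)$. Hence $r=r_1+r_2$, where $\|r_1\|_k\leq C\|Lw\|_k$ and $r_2$ is bounded by $Cn(Z)$ in $L^1_j(0,Z)$.

We apply the third part of Lemma \ref{Lem.Spaces} to $r_1$ and $r_2$ separately. For $1\leq Z_0\leq Z$ this yields
\[
n(Z)\leq n(Z_0)+C\|Lw\|_k+CZ_0^{k-j}n(Z),
\]
with $C$ independent of $Z_0$ and $Z$. It remains to choose $Z_0$ large and let $Z\to\infty$.
\end{proof}

\subsubsection{Properties of the tails}

\begin{lemma}\label{Lem.Smooth}
Let $k<\mu$ be so close to $\mu$ that $l=\min\{2k,k+\frac23\}>\mu$. For $(\lambda,N)$ near a profile, the solution of \eqref{Eq.IVP} is global and depends smoothly on $(\lambda,N)$ as an element of $X_k$. With $m=\int F$ and $P=(a+m)/(1-m)$, the map $(\lambda,N)\mapsto z^PF$ is smooth with values in $C[0,\infty]$.
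\end{lemma}

Note that $P=p$ if $m=\eps$. In particular, $A$ exists for every profile.

\begin{proof}
The first claim follows from Lemma \ref{Lem.Iso} and the implicit function theorem. Let $r=zF'+PF$ and $u=PF+zf$. Then $\int u=(P+1)m=P-a$, and \eqref{Eq.IVP} is equivalent to
\begin{equation}\label{Eq.rNonlin}
r-F\circ r=(1-x)f-[u,F].
\end{equation}
By Lemma \ref{Lem.Spaces}, $r$ depends smoothly on $(\lambda,N)$ in $L^1_l$. Since $0<P-1<l$ near the profile, the formula $z^PF=\int_0^zy^{P-1}r\,dy$ gives the second claim.
\end{proof}

\begin{lemma}\label{Lem.Tails}
Every profile satisfies $z^{p+1}f\to A/a$ as $z\to\infty$. If $A=0$, then $f$ decays exponentially.
\end{lemma}

\begin{proof}
For $g=zf$ we have $(V/z)g=aF+g\circ F+F\circ g$. By dominated convergence,
\[
z^p(aF+g\circ F)\to A,\qquad\int_0^{z/2}F(y)(1-y/z)^{-p}\,dy\to\eps<1.
\]
Taking the supremum over $(0,Z)$ shows that $z^pg$ is bounded. Its upper and lower limits then satisfy $\overline g\leq A+\eps\overline g$ and $\underline g\geq A+\eps\underline g$, so both are equal to $A/a$.

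Now let $A=0$. The proof of Lemma \ref{Lem.Smooth} and the third part of Lemma \ref{Lem.Spaces} give $F\in X_l$. If $F\in X_k$ with $k>\mu$, then \eqref{Eq.rNonlin} and Lemma \ref{Lem.Spaces} give $F\in X_{k+j}$ with $j=\min\{\mu,\frac23\}$. Hence all the numbers $c_n=\int z^nF/n!$ are finite. We multiply \eqref{Eq.IVP} by $z^n/n!$, integrate, and use $V\geq\frac78z-C$ to find
\[
\tfrac78(n+1)c_n-Cc_{n-1}\leq ac_n+\frac{n+2}2\sum_{i=0}^nc_ic_{n-i}.
\]
Because $c_0=\eps<\frac12$ and $c_1>0$, this implies $c_n\leq C\sum_{i=1}^{n-1}c_ic_{n-i}$ for all $n\geq2$. Comparison with the Catalan numbers yields $c_n\leq C^n$. So $F$ and $zf$ have finite exponential moments. Since $F$ is monotone, it decays exponentially, and so do $Q$ and $f$.
\end{proof}

\subsection{Estimating the decay rates of a profile}\label{Sec.Kernel}

In this section we prove Proposition \ref{Prop.Kernel}. We have
\[
E(0)=1,\qquad E>x,\qquad E'=h(E-x)>0.
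\]
So $E<3/2$ precisely on an interval $[0,z_E)$, and on this interval $x<3/2$, $q>0$ and $H>h$. With $\kappa=-f'/f$ we have $h'=h(h-\kappa)$, and \eqref{Eq.Kernel} is equivalent to
\begin{equation}\label{Eq.Kernel2}
h(s)\big(1+z\kappa(s)\big)<H(z)\big(2+zh(s)\big).
\end{equation}
Let $z_0$ be the point at which $x'=3/5$, that is,
\[
z_0=(5/9)^{3/2}\sqrt\Lambda\leq\tfrac5{12}\sqrt\Lambda.
\]
On $(0,z_0)$ the function $V'/z$ increases and $V+q=2+z-\frac53x$ decreases. The minimum of $V+q$ is attained at $z_0$ and equals $2-2z_0$.

\subsubsection{Properties of $h$ and $\kappa$}

Let $\bar h(z)=\max_{[0,z]}h$. We call $y>0$ a \emph{peak} if $h(y)=\bar h(y)$ and $h'(y)=0$. Since $h\geq a/V>a=h(0)$ for small $z>0$, the inequality $h(s)<\bar h(s)$ implies that $\bar h(s)$ is attained at a peak.

\begin{lemma}\label{Lem.Peak}
For all $z>0$ we have
\begin{equation}\label{Eq.kappa}
\frac{a+V'-Nz}V\leq\kappa\leq\bar h+\frac{V'}V.
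\end{equation}
At each peak $y$ we have $Ny\leq V'(y)$ and $h(y)\,(V+q)(y)\leq2a$.
\end{lemma}

\begin{proof}
Equation \eqref{Eq.IVP} gives $Vh=a+Q/F$ and $V\kappa=a+V'-Q'/f$. We bound either factor of $(zf)*f$ by means of $f\leq\bar hF$, and integrate by parts in the second case. This gives
\begin{equation}\label{Eq.ff}
0\leq(zf)*f\leq\bar hQ,\qquad(zf)*f\leq\bar h\,\big((zF)*f\big)=\bar h\,(NzF+Q-F*F).
\end{equation}
The first of these estimates, together with \eqref{Eq.Qprime} and $a+\bar hQ/f\leq\bar hV$, proves \eqref{Eq.kappa}.

At a peak $y$ we have $\kappa=h=\bar h$, so $V'=Q/F+Q'/f$. The two estimates in \eqref{Eq.ff} now give $V'\geq Ny$ and $V'\geq(F*F)/F$. Finally,
\[
Q\leq h\,\big((zF)*F\big)=\tfrac12yh\,(F*F)
\]
at $y$. Hence $Vh-a\leq\frac12yhV'$, which is the last claim.
\end{proof}

\begin{lemma}\label{Lem.Reduce}
Let $z<z_E$. If $(0,z)$ contains no peak, then \eqref{Eq.Kernel} holds. Otherwise, let $h_0$ be the supremum of $h$ over the peaks in $(0,z)$, and let $v=\max_{(0,z]}V'/V$. Then \eqref{Eq.Kernel} holds if
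\begin{equation}\label{Eq.Suff1}
H(z)\geq h_0\max\Big\{1,\frac{1+z(h_0+v)}{2+zh_0}\Big\}.
\end{equation}
If $\Lambda\leq1$ or $z\geq z_0$, then \eqref{Eq.Suff1} follows from
\begin{equation}\label{Eq.Suff2}
H(z)\geq\tfrac{12}7aM\max\big\{1,(\tfrac34Mz)^{1/3}\big\},\qquad M=\max\{1,\Lambda\}.
\end{equation}
\end{lemma}

\begin{proof}
If $h(s)=\bar h(s)$, then $h'(s)\geq0$, that is, $\kappa(s)\leq h(s)$. Moreover, $h(s)\leq\bar h(z)\leq H(z)$, because $\bar h(z)$ equals $h(z)$ or is attained at a peak. This gives \eqref{Eq.Kernel2}. If $h(s)<\bar h(s)$, then $h(s)<h_0$ and $\kappa(s)\leq h_0+v$, and \eqref{Eq.Kernel2} follows from \eqref{Eq.Suff1}. Note that $v>0$ by Lemma \ref{Lem.Peak}.

Now suppose that $\Lambda\leq1$ or $z\geq z_0$. In the second case $\Lambda\leq\frac95x^2<\frac{81}{20}$, so $z_0<\frac56$ in both cases. With $h_1=\frac{12}7aM$ we claim that
\begin{equation}\label{Eq.h0}
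h_0\leq\frac a{1-z_0}\leq h_1,\qquad h_0+v\leq h_1+\tfrac34M.
\end{equation}
The first inequality is Lemma \ref{Lem.Peak}. The second is clear for $\Lambda\leq1$. For $1\leq\Lambda\leq\frac{81}{20}$ it holds because $\Lambda(1-z_0)$ is concave in $\Lambda$ and exceeds $\frac7{12}$ at both end points. For the third we distinguish three cases, and use $zx'=x/3$.

\emph{Case $\frac1{81}\leq\Lambda\leq1$.} We show that $V'/V\leq\frac34$ everywhere, that is, $3z+4x'\geq3x+1$. For $x\leq\frac19$ we have $4x'\geq\frac43$. For $\frac19\leq x\leq1$ we have $3z+4x'\geq4\sqrt x\geq3x+1$. For $x\geq1$ we have $z\geq x$, and hence $3z+\frac{4x}{3z}\geq3x+\frac43$.

\emph{Case $\Lambda\geq1$.} For fixed $x<\frac32$ the quotient
\[
\frac{V'}{\Lambda V}=\frac{1-\Lambda/(3x^2)}{x^3-\Lambda(x-1)}
\]
decreases in $\Lambda$. The previous case therefore gives $v\leq\frac34\Lambda$.

\emph{Case $\Lambda\leq\frac1{81}$.} Here $V-V'=z+x'-x\geq0$, because $z+x'\geq2\sqrt{x/3}$ for $x\leq1$ and $z\geq x$ for $x\geq1$. So $v\leq1$. As $h_0\leq1.05\,a$ and $a>\frac12$, we get $h_0+v\leq h_1+\frac34$.

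This proves \eqref{Eq.h0}. With $\rho^3=\frac34Mz$ we have $zh_1\geq\rho^3$. Thus the right hand side of \eqref{Eq.Suff1} is at most $h_1$ for $\rho\leq1$, and at most
\[
h_1\Big(1+\frac{\rho^3-1}{2+\rho^3}\Big)\leq h_1\rho
\]
for $\rho\geq1$. The last step is equivalent to $(\rho-1)^3(\rho+1)\geq0$.
\end{proof}

\subsubsection{Properties of $H$ for $\lambda\geq1$}

\begin{lemma}\label{Lem.Large}
If $\Lambda\geq1$, then \eqref{Eq.Kernel} holds for all $z<z_E$.
\end{lemma}

\begin{proof}
Suppose that $b>0$ is piecewise smooth on $[z,z_E]$, has only upward jumps, and satisfies
\begin{equation}\label{Eq.Barrier}
b\leq\kappa+\frac{2x'}{3-2x}+\frac{b'}b.
\end{equation}
Then $-\big((3-2x)f/b\big)'\geq(3-2x)f$. Since $\int_z^{z_E}(3-2x)f=(3-2E(z))F(z)$, integration gives $H(z)\geq b(z)$.

\emph{Step 1: $z\geq z_0$.} Put $\gamma=\frac{12}7(\frac34)^{1/3}<1.56$ and define $b$ by
\[
zb=\begin{cases}
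\frac{12}7ax^3&\text{for }x^3\leq\frac43,\\[2pt]
\gamma ax^4&\text{for }x^3\geq\frac43,\ x\leq\frac65,\\[2pt]
2a/(3-2x)&\text{for }x>\frac65.
\end{cases}
\]
The maximum of $x^4(3-2x)$ is attained at $x=\frac65$ and is less than $1.25$. Hence
\begin{equation}\label{Eq.gamma}
\gamma x^4(3-2x)<2.
\end{equation}
So the only jump of $b$ is upward, and $b$ dominates the right hand side of \eqref{Eq.Suff2}. It remains to verify \eqref{Eq.Barrier}.

By \eqref{Eq.kappa} and $Nz\leq\eps x^3$ we have
\[
z\kappa\geq K_a:=\frac zV\big(a+V'-(1-a)x^3\big).
\]
Both $K_a$ and $b$ are affine in $a$, so it suffices to consider $a=1$ and $a=\frac12$. We have
\[
K_1=2+\frac{\frac53x-2}{1+z-x},\qquad K_{1/2}=\frac{\frac12z(3-x^3)-\frac13x}{1+z-x}.
\]
For fixed $x<\frac32$ the function $K_{1/2}$ increases in $z$, since $\frac12(3-x^3)(x-1)\leq\frac13x$. The function $K_1$ increases in $z$ if $x\leq\frac65$. As $z\geq z_0$ means $z\geq\frac59x$, we obtain
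\[
K_1\geq\frac{7x}{9-4x}\ \text{ for }x\leq\tfrac65,\qquad K_1\geq2\ \text{ for }x\geq\tfrac65,\qquad
K_{1/2}\geq\frac{x(9-5x^3)}{2(9-4x)}.
\]
For $x\leq\frac65$ we have $x^2(9-4x)\leq6.05$, and hence $K_1\geq1.15\,x^3$ and $K_{1/2}\geq0$.

On the first piece, \eqref{Eq.Barrier} follows from
\[
\tfrac{12}7a\leq\frac{K_a}{x^3}+\frac2{3x^2(3-2x)}.
\]
This holds because $x^2(3-2x)\leq1$, $K_1/x^3\geq1.15>\frac{22}{21}$, and $K_{1/2}/x^3\geq\frac{7/3}{12.1}>\frac4{21}$.

On the second piece we need $\gamma ax^4\leq K_a+1/(3-2x)$. This follows from \eqref{Eq.gamma}, $K_{1/2}\geq0$ and $K_1\geq\frac12\gamma x^4$.

On the third piece we need $2a\leq(K_a-1)(3-2x)+\frac43x$. For $a=1$ this follows from $K_1\geq2$ and $x<\frac32$. For $a=\frac12$ it reads $(3-2x)K_{1/2}\geq-\frac{10}3(x-\frac65)$. It holds because
\[
5x^3-9\leq28\big(x-\tfrac65\big),\qquad\frac{x(3-2x)}{2(9-4x)}\leq\frac3{28}\qquad\text{for }\tfrac65\leq x\leq\tfrac32.
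\]
This proves \eqref{Eq.Suff2}.

\emph{Step 2: $z<z_0$.} We may assume that $(0,z)$ contains a peak. On $(0,z)$ the quotient $V'/V$ is the product of the increasing functions $V'(s)/s$ and $s/V(s)$. So $zv\leq zV'(z)/V(z)<1$, and \eqref{Eq.Suff1} reduces to $H(z)\geq h_0$.

For $z\leq s\leq\min\{z_0,z_E\}$, Lemma \ref{Lem.Peak} and the monotonicity of $V'/s$ and $V+q$ give $Ns\leq V'(s)$ and $h_0\leq2a/(V+q)(s)$. Using also $x'\geq\frac35$ and the Cauchy--Schwarz inequality, we find at $s$ that
\[
\kappa+\frac{2x'}{3-2x}\geq\frac aV+\frac2{5q}\geq a\,\frac{(1+\sqrt{2/5})^2}{V+q}\geq h_0.
\]
Thus $b=h_0$ satisfies \eqref{Eq.Barrier} on this interval. If $z_0<z_E$, we continue $b$ by the function from Step 1. The jump at $z_0$ is upward by \eqref{Eq.h0}. Hence $H(z)\geq h_0$.
\end{proof}

\subsubsection{Properties of $H$ for $\lambda\leq1$}

\begin{lemma}\label{Lem.E}
Let $\Lambda\leq1$. Then
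\begin{enumerate}
\item $E(z)\geq1+\frac37az$ if $z<z_E$ and $x(z)\leq1$,
\item $E'(z)\geq\frac12x'(z)$ if $x(z)\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x(z)\leq1$ and $z\leq\frac73$. For $0\leq y\leq z$ put $\theta=\sqrt{y/z}$ and $\underline E(y)=1+ay(1-\frac47\theta)$. We have $E'\geq a(E-x)/V$, and we claim that $\underline E'\leq a(\underline E-x)/V$. As $a>\frac12$, it suffices to show that
\[
(1-\tfrac67\theta)(1-x(y)+y)\leq1-x(y)+\tfrac12y(1-\tfrac47\theta),
\]
that is, $z\theta(7-8\theta)\leq12(1-x(y))$. Now $1-x(y)\geq1-\theta^{2/3}\geq\frac23(1-\theta)$. So the claim follows from $56\theta^2-73\theta+24\geq0$, which holds because the discriminant is $-47$.

Hence $E(z)\geq\underline E(z)=1+\frac37az$. If $x(\frac73)\leq1$, this also shows that $z_E<\frac73$. The first assertion follows.

Next we show that $(Vf)'=Q'-af$ is negative everywhere. For $x\leq1$ this follows from $Q'\leq Nzf\leq\eps f$. Suppose that $(Vf)'$ has a first zero $z$. Then $z\geq x(z)>1$, so $V(z)\geq V(0)$. For $0\leq y\leq z/2$ we have
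\[
V(y)\leq V(z-y)\leq V(z).
\]
Indeed, $V$ is convex, and $V(z-y)-V(y)$ is concave in $y$ and nonnegative at both end points. Since $Vf$ decreases on $(0,z)$, we obtain $f(y)\geq f(z-y)\geq f(z)$. This has two consequences. First,
\[
Q'(z)=Nzf(z)-z\int_0^{z/2}f(y)f(z-y)\,dy\leq zF(z/2)f(z).
\]
Second, $F(y)+F(z-y)\geq2F(z/2)$, so that $zF(z/2)\leq\int_0^zF<\eps<a$. Thus $(Vf)'(z)<0$, a contradiction.

For $x\geq1$ we therefore have $z\kappa\geq zV'/V\geq\frac23$, since $3zV'-2V=z+x-2\geq0$. So $f/x'$ is nonincreasing there, and
\[
I(z)\geq\frac{x'(z)}{f(z)}\int_z^\infty fF\,dy=\frac{x'F^2}{2f}.
\]
As $E'=fI/F^2$, this is the second assertion.
\end{proof}

\begin{lemma}\label{Lem.Small}
If $\Lambda\leq1$, then \eqref{Eq.Suff2} holds for all $z<z_E$.
\end{lemma}

\begin{proof}
\emph{Case $x\leq1$.} We have $h\geq a/V$ and $(3-2x)/V\geq\min\{2,1/z\}$, and Lemma \ref{Lem.E} gives $0<3-2E\leq1-\frac37z$. For $z\leq\frac12$ this yields $H\geq2a$. For $z\geq\frac12$ it yields
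\[
H\geq\frac a{z(1-\frac37z)}=\frac{12a}{7(1-\theta^2)},\qquad\theta=\tfrac67z-1\in(-1,1).
\]
The claim follows from $(1-\theta^2)^{-3}\geq1+3\theta^2\geq\frac78(1+\theta)=\frac34z$.

\emph{Case $x\geq1$.} Put $\nu=3-2x\in(0,1]$ and define $\theta\in(-1,1)$ by $E-x=\frac14\nu(1+\theta)$. Then $3-2E=\frac12\nu(1-\theta)$. The two parts of Lemma \ref{Lem.E} give
\[
\frac{3a}{7\Lambda}\leq E-\frac{1+x}2=\frac{1+\nu\theta}4,\qquad
H=\frac{8E'}{\nu(1-\theta^2)}\geq\frac{4\Lambda}{3x^2\nu(1-\theta^2)}.
\]
Eliminating $\Lambda$, and using $a>\frac12$, we find
\[
H\geq\frac{12a}7\cdot\frac{4/3}{x^2\nu(1-\theta^2)(1+\nu\theta)},\qquad
\tfrac34z\leq\tfrac78x^3(1+\nu\theta).
\]
It thus suffices to show that
\[
x^2\nu(1-\theta^2)(1+\nu\theta)\leq\tfrac43,\qquad
(\tfrac78)^{1/3}x^3\nu(1-\theta^2)(1+\nu\theta)^{4/3}\leq\tfrac43.
\]
The first inequality holds because $x^2\nu\leq1$ and $(1-\theta^2)(1+|\theta|)\leq\frac{32}{27}$.

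For the second, note that $(1-\theta^2)(1+\nu\theta)^{4/3}$ is convex in $\nu$. It is at most $1$ for $\nu=0$, and at most $\frac35(\frac75)^{7/3}<\frac43$ for $\nu=1$. So it is at most $1+\frac13\nu=\frac23(3-x)$. With $d=x-1$ we have $x(3-x)\leq2+d$ and $x^2\nu\leq1-3d^2$, and
\[
(2+d)(1-3d^2)\leq2+d-6d^2\leq\tfrac{49}{24}.
\]
The left hand side of the second inequality is therefore at most $\frac{23}{24}\cdot\frac23\cdot\frac{49}{24}<\frac43$.
\end{proof}

Lemmas \ref{Lem.Reduce}, \ref{Lem.Large} and \ref{Lem.Small} prove Proposition \ref{Prop.Kernel}.

\subsection{Solving the linearized equation}\label{Sec.Lin}

We fix a profile and $0<k<\mu$, and use the second form of $L$ in \eqref{Eq.L}.

\subsubsection{Fundamental solutions and the equation for $\xi$}

For $t\geq0$ let $w_t$ vanish on $[0,t)$ and solve $Lw_t=0$ on $(t,\infty)$ with $w_t(t)=1/V(t)$. Then $w_t(z)$ is continuous on $\{0\leq t\leq z\}$. If $w$ vanishes on $[0,t)$ and $Lw=\varphi$ on $(t,\infty)$, Variation of Constants gives
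\begin{equation}\label{Eq.Duhamel}
w=V(t)w(t)\,w_t+\int_t^\infty\varphi(y)\,w_y\,dy.
\end{equation}
We apply Lemma \ref{Lem.Iso} with $w(0)=0$ and $Lw=\delta^{-1}\chi_{(t,t+\delta)}$, and let $\delta\to0$. By Fatou's lemma, $\|w_t\|_k\leq C(1+t)^k$. Hence $t\mapsto w_t$ is bounded and continuous with values in $L^1$, and so is the real function
\[
\eta(t)=\int w_t.
\]

We consider two families of solutions:
\begin{itemize}
\item $w=w_t$ with $t\geq0$, in which case we set $\ell=0$;
\item the solution $w$ of \eqref{Eq.Lin} with $\ell\geq0$, in which case we set $t=0$.
\end{itemize}
They meet in $w_0$. For both families we define
\[
W(z)=\int_0^zw\,dy,\qquad\xi=\frac W{zF},\qquad
B(z)=1-\int_0^z(V''W+\ell x'F)\,dy.
\]
Since $V''=2x'/(3z)$, we have $B'=-x'F(\frac23\xi+\ell)$. Integrating the equation for $w$ over $(t,z)$ gives
\[
\calM W:=VW'+(a-V'-Nz)W+2F*W+z\,(f*W)=B+\ell xF\qquad\text{for }z>t.
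\]
For $w\in X_k$ we also have $\int Lw=-w(0)+\int V''W+\eps W(\infty)$. By the approximation of $w_t$ used above, both families therefore satisfy
\begin{equation}\label{Eq.Binf}
B(\infty)=\eps W(\infty).
\end{equation}

We have $2F*(zF)=z(F*F)$ and $Q=\frac12F*F-\frac z2(F*F)'$. Using these identities and \eqref{Eq.IVP}, one finds $\calM(zF)=qF$. Hence, for $z>t$,
\begin{equation}\label{Eq.xi}
zVF\xi'=D+S,
\end{equation}
where
\[
D(z)=\int_0^z\big(2F(z-y)+zf(z-y)\big)\,yF(y)\big(\xi(z)-\xi(y)\big)\,dy,\qquad
S=B+(\ell x-q\xi)F.
\]
The function $\xi$ is $C^1$ on $[t,\infty)$ and $\xi'(t+)>0$. Indeed, $\xi'(t+)=1/(tVF)$ for $t>0$, while $\xi(0)=1/N$ and $\xi'(0)=a/(2N)$ for $t=0$.

\subsubsection{Monotonicity of $\xi$}

Let $z_*$ be the point at which $x=3/2$, so that $q\leq0$ on $[z_*,\infty)$. We call $w$ \emph{admissible} if
\[
\inf B>0\qquad\text{and}\qquad\xi'>0\ \text{ on }[t,z_*].
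\]
The second condition is void if $t>z_*$. Admissibility is an open condition with respect to $t>0$ in the first family, and with respect to $\ell\geq0$ in the second.

\begin{lemma}\label{Lem.Touch}
\begin{enumerate}
\item If $w$ is admissible, then $\xi'>0$ on $[t,\infty)$.
\item If $\xi$ is nondecreasing and $W(\infty)\geq0$, then $\xi'>0$ on $[t,\infty)$ and $B>\eps W(\infty)$. In particular, $w$ is admissible if in addition $W(\infty)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases, suppose that $\xi'$ has a first zero $z>t$. Then $\xi(z)>0$ and $D(z)>0$. If $w$ is admissible, then $z>z_*$ and $S(z)\geq B(z)>0$, which contradicts \eqref{Eq.xi}.

Under the assumptions of the second part, \eqref{Eq.Binf} gives
\[
B(z)=\eps W(\infty)+\int_z^\infty x'F\big(\tfrac23\xi+\ell\big)\,dy\geq\big(\tfrac23\xi(z)+\ell\big)(E-x)F.
\]
At the point $z$ we thus have
\[
0<D=-S\leq\Big(\big(1-\tfrac23E\big)\xi-\ell E\Big)F.
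\]
This forces $E(z)<3/2$. We multiply by $H=hq/(1-\frac23E)$ and use $H>h$ and $E>x$ to obtain
\[
HD\leq(q\xi-\ell x)f.
\]
On the other hand, $S'=(q\xi-\ell x)f-qF\xi'$, so $S'(z)\geq HD$. Since $\xi'(z)=0$, Proposition \ref{Prop.Kernel} yields
\[
D'(z)=-\int_0^z\big(f(z-y)-zf'(z-y)\big)\,yF(y)\big(\xi(z)-\xi(y)\big)\,dy>-HD.
\]
Hence $(D+S)'(z)>0$. This is impossible, because $D+S$ is positive on $(t,z)$ and vanishes at $z$. The bound for $B$ follows from the integral formula above.
\end{proof}

\begin{lemma}\label{Lem.Green}
For every $t\geq0$ the function $w_t$ is admissible, and $0<\eta(t)<1/\eps$.
\end{lemma}

\begin{proof}
If $w_t$ is admissible, then $W>0$ on $(t,\infty)$, and \eqref{Eq.Binf} gives $0<\eps\eta(t)<1$. For large $t$ we have $\int V''|W|\leq Cx'(t)<1$, so $w_t$ is admissible. Let $t\geq0$ be the smallest number such that $w_y$ is admissible for all $y>t$.

We show that $\eta(t)>0$. Let $w=F\chi_{[t,\infty)}$. Since $LF=Q$, an integration by parts gives, for $z>t$,
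\begin{align*}
\varphi(z):=Lw(z)&=Q(z)-\int_0^t\big(F(z-y)+zf(z-y)\big)F(y)\,dy\\
&=\int_t^{z-t}yf(y)F(z-y)\,dy-tF(t)F(z-t).
\end{align*}
The last integral is negative for $z<2t$. Therefore
\[
\int_t^\infty\varphi_+\leq T(t)\int_t^\infty F\leq\eps\int_t^\infty F.
\]
We integrate \eqref{Eq.Duhamel} and use $0<\eta<1/\eps$ on $(t,\infty)$ to get
\[
V(t)F(t)\eta(t)=\int_t^\infty F-\int_t^\infty\varphi\,\eta>0.
\]

The function $\xi$ belonging to $w_t$ is nondecreasing, as a pointwise limit of nondecreasing functions. So $w_t$ is admissible by Lemma \ref{Lem.Touch}. Since admissibility is open, we conclude that $t=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop.Lin}]
By \eqref{Eq.Duhamel}, the solution of \eqref{Eq.Lin} satisfies
\[
\int w=\eta(0)-\ell\int\eta\,xf.
\]
The first claim now follows from Lemma \ref{Lem.Green}. The set of $\ell\in[0,\ell_*)$ with admissible $w$ contains $0$ and is open. It is also closed in $[0,\ell_*)$ by Lemma \ref{Lem.Touch}, so it is the whole interval. For $\ell=\ell_*$ the function $\xi$ is therefore nondecreasing, and Lemma \ref{Lem.Touch} gives $\xi'>0$ and $B>0$.

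From now on let $\ell=\ell_*$. Then $w$ is the derivative of $F$ in a direction in which $m$, and hence $P$, is stationary. So $\beta$ exists by Lemma \ref{Lem.Smooth}. From $W=-\int_z^\infty w$ we get $z^\mu W\to-\beta/\mu$. Since $W\geq zF/N$, this proves $\beta\leq-\mu A/N$.

It remains to exclude $\beta=A=0$. In this case $f$ decays exponentially. If $w\in X_k$ and $k+\frac23>\mu$, then \eqref{Eq.rLin} and Lemma \ref{Lem.Spaces} give $w\in X_{k+2/3}$. Hence $w\in X_k$ for all $k$.

For $Z\geq z_*$ let $U=zF\,(\xi-\xi(Z))_+$. Replacing $\xi$ by $(\xi-\xi(Z))_+$ does not increase $D$. So \eqref{Eq.xi} shows that $\calM U-qU/z\geq S>0$ on $(Z,\infty)$, while $\calM U=U=0$ on $(0,Z)$. Integration gives
\[
0<\int\Big(\calM U-\frac qzU\Big)=\int_Z^\infty\Big(2\eps-1+2x'-\frac qz\Big)U.
\]
As $\eps<1/2$ and $U>0$ on $(Z,\infty)$, this is false for large $Z$.
\end{proof}

\subsection{Solving the nonlinear equation}\label{Sec.Cont}

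\subsubsection{Local structure of the set of profiles}

\begin{lemma}\label{Lem.Local}
Let $(\lambda_1,N_1)$ be a profile. Near this point, the set $\{m=\eps\}$ is a smooth curve $\lambda=\lambda(N)$, and at $N_1$ we have
\begin{equation}\label{Eq.Mono}
\frac{d\lambda}{dN}>0,\qquad\frac{dA}{dN}<0,\qquad\frac{dA}{dN}\leq-\frac{\mu A}N,\qquad
\frac d{dN}\int_z^\infty F<0\quad\text{for }z>0.
\end{equation}
If $A(N_1)>0$, then $F>0$ for all $(\lambda,N)$ near $(\lambda_1,N_1)$. If $A(N_1)=0$, a nearby point of the curve is a profile if and only if $N\leq N_1$.
\end{lemma}

\begin{proof}
By \eqref{Eq.Duhamel} and Lemma \ref{Lem.Green} we have
\begin{equation}\label{Eq.dm}
\lambda\,\partial_\lambda m=-\int\eta\,xf<0.
\end{equation}
So the curve exists, and \eqref{Eq.Mono} is a restatement of Proposition \ref{Prop.Lin}. If $A(N_1)>0$, positivity of $F$ persists by Lemma \ref{Lem.Smooth}.

Let $A(N_1)=0$. For $N>N_1$ we have $A(N)<0$, so $F$ is not positive. By Lemma \ref{Lem.Smooth} there is $Z$ such that $\frac d{dN}F(z)<0$ for all $z\geq Z$ and all $N$ near $N_1$. For $N<N_1$ close to $N_1$, the solution is therefore positive on $[Z,\infty)$. It is positive on $[0,Z]$ by continuity.
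\end{proof}

\subsubsection{Profiles with small $N$}

For $0\leq\lambda<\lsw$ and $N>0$, let $Z\in(0,\infty]$ be the first zero of the solution to \eqref{Eq.IVP}, and define
\[
J(\lambda,N)=\int_0^Zx'F\,dz-N,\qquad G_a(z)=\exp\Big(-a\int_0^z\frac{dy}V\Big).
\]
If $Z$ is finite, then $f(Z)>0$, so $Z$ is continuous in $(\lambda,N)$. On $(0,Z)$ we have $F\leq NG_a\leq N(1+z)^{-1/2}$. Hence $J$ is continuous.

If $Z=\infty$, the Laplace transform of \eqref{Eq.IVP} gives $a\widehat F+\widehat{zf}\,\widehat F\leq N+\widehat{zf}$. It follows that $m\leq\max\{1,N/a\}$, and \eqref{Eq.Mass} shows that
\begin{equation}\label{Eq.J}
J=m(\eps-m).
\end{equation}
So the profiles are precisely the pairs with $Z=\infty$ and $J=0$.

\begin{lemma}\label{Lem.SmallN}
For each sufficiently small $N>0$ there is exactly one $\lambda$ such that $(\lambda,N)$ is a profile.
\end{lemma}

\begin{proof}
Suppose that $J=0$, and that either $Z<\infty$ or the pair is a profile with $A=0$. We first show that $N$ is bounded below. Extend $F$ by zero beyond $Z$, form $Q$ from the extended function, and let $m_j=\int z^jf<\infty$. Then $m_0=N=\lambda m_{1/3}$ and
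\[
\int_0^ZQ=\eps m_1,\qquad\int Q=m_1^2,\qquad\int zQ=\tfrac32m_1m_2,
\]
where the first identity comes from integrating \eqref{Eq.IVP}. Hence $m_1\geq\eps$. The mean of $z$ with respect to $Q$ does not increase when we restrict to $(0,Z)$, so $\int_0^ZzQ\leq\frac32\eps m_2$. Multiplying \eqref{Eq.IVP} by $z$ and integrating over $(0,Z)$, we get
\[
\big(\tfrac12-\eps\big)m_2\leq\lambda m_{4/3}\leq2m_1^{2/3}m_2^{1/3}.
\]
Thus $N\geq m_1^2/m_2\geq\eps\big(\frac14(1-2\eps)\big)^{3/2}$.

For smaller $N$, every zero of $J(\cdot,N)$ is therefore a profile with $A>0$. By Lemma \ref{Lem.Local}, \eqref{Eq.J} and \eqref{Eq.dm}, we have $\partial_\lambda J>0$ at each zero. So there is at most one zero.

For the existence, note that $J(0,N)=-N<0$, and that $J/N\to\int x'G_a-1$ as $N\to0$ for fixed $\lambda$. From $(VG_a)'=(\eps-x')G_a$ we get
\[
\int_0^{1/2}x'G_a=1-(VG_a)(\tfrac12)+\eps\int_0^{1/2}G_a.
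\]
This exceeds $1$ if $\lambda$ is so close to $\lsw$ that $V(\frac12)<\eps/2$. For such $\lambda$ and small $N$ we have $J>0$, so $J(\cdot,N)$ has a zero.
\end{proof}

\subsubsection{Continuation in $N$}

\begin{proof}[Proof of Theorem \ref{Thm.Main}]
The nonexistence for $\eps\geq1/2$ is part of Lemma \ref{Lem.Basic}. Let $\eps<1/2$. By \eqref{Eq.Apriori} and the continuity of $Z$ and $J$, the profiles $(\lambda,N)$ with $N\geq c$ form a compact set for each $c>0$.

By Lemma \ref{Lem.Local}, each profile $(\lambda_1,N_1)$ can be continued locally to smaller $N$, and this continuation is unique. By compactness it extends to a continuous curve of profiles defined on $(0,N_1]$. Any two such curves agree for small $N$ by Lemma \ref{Lem.SmallN}. The set on which they agree is open and closed, so they agree wherever both are defined.

The set of profiles is nonempty by Lemma \ref{Lem.SmallN}. It is therefore a single curve
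\[
\lambda=\lambda(N),\qquad0<N\leq N_*.
\]
We have $A(N_*)=0$, since otherwise Lemma \ref{Lem.Local} would give profiles with $N>N_*$. By \eqref{Eq.Mono}, the function $A$ is strictly decreasing and $N^\mu A$ is nonincreasing. Hence $A\to\infty$ as $N\to0$, and $A$ maps $(0,N_*]$ bijectively onto $[0,\infty)$.

The first two assertions now follow from Lemmas \ref{Lem.Basic} and \ref{Lem.Tails}, with $\alpha=A/(a\eps)$. For $\alpha>0$ the second moment is infinite because $p+1<3$. The third assertion follows from \eqref{Eq.Mono}.
\end{proof}

\subsection{Asymptotics of the mean field}\label{Sec.MeanField}

\begin{proof}[Proof of Theorem \ref{Thm.MeanField}]
In this proof all constants are independent of $\eps$ and of the profile. Let $\Theta=\int x'/V$ and $\tau(z)=\int_0^zdy/V\geq\log(1+z)$. Since $VG_1=\exp(-\int_0^zx'/V)$ and $(VG_1)'=-x'G_1$, we have $\int x'G_1=1-\exp(-\Theta)$. Moreover,
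\[
G_a-G_1\leq\eps\tau\exp(-\tau/2)\leq C\eps(1+z)^{-2/5}.
\]
From $1=\int x'F/N\leq\int x'G_a$ we conclude that $\exp(-\Theta)\leq C\eps$. In particular, $\lambda\to\lsw$ as $\eps\to0$.

For the reverse inequality we write \eqref{Eq.VF} as $I'=-x'(I+F*T)/V$, with $I(0)=N$. This gives
\begin{equation}\label{Eq.Lower}
N\geq\int\frac{x'}V\,(F*T)\exp\Big(\int_0^z\frac{x'}V\,dy\Big)\,dz.
\end{equation}
On $[0,\frac25]$ we have $V\geq c$ and $Q\leq\eps N$. So \eqref{Eq.IVP} gives $F(\frac25)\geq cN$ for small $\eps$. Consequently,
\[
T(\tfrac25)\geq\max\big\{\tfrac25F(\tfrac25),\,\eps-\tfrac25N\big\}\geq c\eps,
\]
and $F*T\geq c\eps N$ on $[\frac35,\frac7{10}]$. Since $\int_{3/5}^\infty x'/V\leq C$, estimate \eqref{Eq.Lower} yields $\exp(-\Theta)\geq c\eps$.

We have shown that $\Theta=|\log\eps|+O(1)$. Let $\delta=\lsw-\lambda$. For $z$ near $\frac12$ and small $\delta$ we have $x'\sim1$ and $V\sim2^{-1/3}\delta+\frac23(z-\frac12)^2$. As in \cite{HNV}, this gives
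\[
\Theta=\big(1+o(1)\big)\frac{\sqrt3\,\pi}{2^{1/3}\sqrt\delta},
\]
and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Con}
J.~G. Conlon.
Bounds on coarsening rates for the Lifschitz--Slyozov--Wagner equation.
\emph{Arch. Ration. Mech. Anal.} 201, 2011. arXiv:0911.4935.

\bibitem{FL}
R.~L. Frank and E.~Lenzmann.
Uniqueness of non-linear ground states for fractional Laplacians in $\mathbb R$.
\emph{Acta Math.} 210:261--318, 2013.

\bibitem{HLN}
M.~Herrmann, Ph.~Lauren\c{c}ot, and B.~Niethammer.
Self-similar solutions with fat tails for a coagulation equation with nonlocal drift.
\emph{C. R. Math. Acad. Sci. Paris} 347, 2009. arXiv:0901.4074.

\bibitem{HNV}
M.~Herrmann, B.~Niethammer, and J.~J.~L. Vel\'azquez.
Self-similar solutions for the LSW model with encounters.
\emph{J. Differential Equations} 247:2282--2309, 2009. arXiv:0803.3521.

\bibitem{Lau}
Ph.~Lauren\c{c}ot.
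The Lifshitz--Slyozov equation with encounters.
\emph{Math. Models Methods Appl. Sci.} 11:731--748, 2001.

\bibitem{LS}
I.~M. Lifshitz and V.~V. Slyozov.
The kinetics of precipitation from supersaturated solid solutions.
\emph{J. Phys. Chem. Solids} 19:35--50, 1961.

\bibitem{MP}
G.~Menon and R.~L. Pego.
Approach to self-similarity in Smoluchowski's coagulation equations.
\emph{Comm. Pure Appl. Math.} 57:1197--1232, 2004.

\bibitem{NP}
B.~Niethammer and R.~L. Pego.
Non-self-similar behavior in the LSW theory of Ostwald ripening.
\emph{J. Statist. Phys.} 95:867--902, 1999.

\bibitem{NV}
B.~Niethammer and J.~J.~L. Vel\'azquez.
Uniqueness of self-similar solutions to Smoluchowski's coagulation equations for kernels that are close to constant.
\emph{J. Stat. Phys.} 157, 2014. arXiv:1309.4621.

\bibitem{Thr}
S.~Throm.
Uniqueness of fat-tailed self-similar profiles to Smoluchowski's coagulation equation for a perturbation of the constant kernel.
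arXiv:1704.01949, 2017.

\bibitem{W}
C.~Wagner.
Theorie der Alterung von Niederschl\"agen durch Uml\"osen (Ostwald-Reifung).
\emph{Z. Elektrochem.} 65:581--591, 1961.

\end{thebibliography}
\end{document}
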